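\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\dl}[1]{\ensuremath{\mathcal{#1}}}
\newcommand{\Lite}{\ensuremath{\text{DL-Lite}_{\mathsf{horn}}}}
\newcommand{\T}{\mathcal T}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\Sp}{\mathsf{sp}}
\newcommand{\Nom}{\mathsf{Nom}}
\newcommand{\Mod}{\mathsf{Mod}}
\newcommand{\con}{\mathsf{con}}
\newcommand{\at}{\mathsf{at}}
\newcommand{\fw}{\mathsf{fw}}
\newcommand{\bw}{\mathsf{bw}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\tp}{\mathsf{tp}}

\title{Description Logic TBoxes: The Exact Complexity of Rewritability}
\author{Claude}
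\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the complexity of deciding whether a TBox formulated in a description logic (DL) $\cL_1$ is equivalent to a TBox in a DL $\cL_2$, for all $\cL_1,\cL_2$ among \dl{EL}, \Lite, and the eight DLs between \dl{ALC} and \dl{ALCQIO}. Unless $\cL_1$ is a fragment of $\cL_2$, the problem is exactly as hard as $\cL_1$-TBox unsatisfiability. In particular, \dl{ALCI}-to-\dl{ALC} and \dl{ALC}-to-\dl{EL} rewritability are \textsc{ExpTime}-complete. This improves the \textsc{2ExpTime} and \textsc{coNExpTime} upper bounds of Lutz, Piro, and Wolter and closes both gaps that they left open. The proofs rest on new model-theoretic characterizations of rewritable TBoxes.
\end{abstract}

\section{Introduction}

Choosing a description logic (DL) means weighing what can be said against what can be computed. Expressive DLs such as \dl{ALCQIO} underlie OWL~2, while \dl{EL} and DL-Lite underlie two of its tractable profiles. The DL in which an ontology is written, however, may be stronger than its content requires. The inclusion $\exists r^-.\top\sqsubseteq B$, for instance, uses an inverse role but says the same as $\top\sqsubseteq\forall r.B$.

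Lutz, Piro, and Wolter \cite{LPW} introduced the corresponding decision problem, \emph{$\cL_1$-to-$\cL_2$ TBox rewritability}. From their model-theoretic characterizations of TBoxes, they derived that the \dl{ALCI}-to-\dl{ALC} case is in \textsc{2ExpTime}, that the \dl{ALC}-to-\dl{EL} case is \textsc{ExpTime}-hard and in \textsc{coNExpTime}, and that the \dl{ALCI}-to-\Lite{} case is \textsc{ExpTime}-complete. They left the exact complexity of the first two cases open. Both look harder than standard reasoning: the first algorithm manipulates sets of types, and the second tests preservation under products, which they proved \textsc{coNExpTime}-complete.

The first aim of this paper is to show that both problems are \textsc{ExpTime}-complete. The second is to show that this is an instance of a general rule. For all pairs drawn from the ten DLs for which rewritability is defined in \cite{LPW}, the problem is either trivial or has the complexity of TBox unsatisfiability in the source DL (Theorem~\ref{main}).

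We treat expressive target DLs in Section~\ref{exp}. Counting, nominals, and inverse roles can be eliminated independently of each other. For counting we use the $\omega$-expansion method of Kuijer, Tan, Wolter, and Zakharyaschev \cite{KTWZ}, who obtained tight bounds for eliminating counting from graded modal logics; we claim no novelty for that step. Our contribution concerns inverse roles. We replace invariance under global bisimulation by invariance under a single operation, a variant of the in-splitting used in symbolic dynamics \cite{LM}, whose effect can be described with two variables. Related work includes Piro's thesis \cite{Piro}, which also studies the model theory of \dl{ALCO} and \dl{ALCQO}, and the work of Konev, Lutz, Wolter, and Zakharyaschev \cite{KLWZ}, who use generated subinterpretations to study the more liberal notion of conservative rewritability.

Lightweight DLs are the topic of Section~\ref{light}. There we avoid the test for products. It turns out to be enough to know which types have a least model with respect to simulation, and these can be found by a fixpoint computation on pairs of types. Full proofs are given in the appendix.

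\section{Preliminaries}\label{prelim}

\dl{ALCQIO}-concepts are built from $\top$, concept names $A$, and nominals $\{a\}$ using $\neg$, $\sqcap$, and $({\geq}n\,R.C)$, where $n\geq1$ and $R$ is a role name $r$ or its inverse $r^-$. The letters $r,s$ always denote role names. We write $\exists R.C$ for $({\geq}1\,R.C)$ and use the usual abbreviations and semantics \cite{BHLS}, without the unique name assumption. \dl{ALC} has no counting (that is, $n=1$ throughout), no inverse roles, and no nominals. The letters \dl Q, \dl I, and \dl O add these three features, which gives eight \emph{expressive} DLs. There are two \emph{lightweight} DLs. As in \cite{LPW}, \dl{EL}-concepts are built from $\top$, $\bot$, and concept names using $\sqcap$ and $\exists r.C$, and \Lite-concepts are conjunctions of \emph{basic concepts} $\top$, $\bot$, $A$, $\exists R.\top$. Let $\mathsf{DL}$ be the set of these ten DLs.

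A \emph{TBox} is a finite set of concept inclusions (CIs) $C\sqsubseteq D$, and a \emph{Boolean TBox} is a Boolean combination of CIs. A TBox is \emph{$\cL$-rewritable} if it has the same models as some $\cL$-TBox. \emph{$\cL_1$-to-$\cL_2$ TBox rewritability} asks whether a given $\cL_1$-TBox is $\cL_2$-rewritable. Our main result is as follows.

\begin{theorem}\label{main}
Let $\cL_1,\cL_2\in\mathsf{DL}$, with $\cL_1$ not a fragment of $\cL_2$. Then $\cL_1$-to-$\cL_2$ TBox rewritability is
\begin{enumerate}
\item \textsc{PTime}-complete if $\cL_1$ is lightweight;
\item \textsc{coNExpTime}-complete if $\cL_1=\dl{ALCQIO}$;
\item \textsc{ExpTime}-complete otherwise.
\end{enumerate}
\end{theorem}

The lower bounds are simple reductions from unsatisfiability (Appendix~\ref{applower}). For the upper bounds, numbers may be written in binary and concepts may be given as directed acyclic graphs, so that a repeated subconcept counts only once. We rely on the following known facts, which hold for this representation.
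\begin{itemize}
\item[(F1)] Satisfiability of TBoxes and of Boolean TBoxes is \textsc{NExpTime}-complete for \dl{ALCQIO} and \textsc{ExpTime}-complete for the other expressive DLs \cite{BHLS,Tobies,PH05,PH07,CF,KPS}. Consistency and instance checking are in \textsc{PTime} for the lightweight DLs \cite{BBL,ACKZ}.
\item[(F2)] Satisfiability of two-variable first-order sentences with equality, constants, and counting quantifiers is in \textsc{NExpTime} \cite{PH05}. For guarded such sentences, it is in \textsc{ExpTime} if there are no constants \cite{PH07} or no counting quantifiers \cite{CF}.
\end{itemize}

A \emph{simulation} is a relation $S$ between two interpretations such that, for $(d,e)\in S$, every concept name true at $d$ is true at $e$, and every $r$-successor of $d$ is related to some $r$-successor of $e$. We write $d\leq e$ if some simulation contains $(d,e)$; then every \dl{EL}-concept true at $d$ is true at $e$. If also $e\leq d$, then $d$ and $e$ are \emph{equisimilar}. The \emph{$\cL$-type} of an element is the set of $\cL$-concepts it satisfies. We always count in $\mathbb N\cup\{\infty\}$.
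\begin{itemize}
\item[(F3)] Every interpretation has an $\omega$-saturated elementary extension. In $\omega$-saturated interpretations, elements with the same \dl{EL}-type are equisimilar, and elements with the same \dl{ALCQO}-type have equally many $r$-successors of each \dl{ALCQO}-type \cite[Section~3]{LPW}.
\end{itemize}

Throughout, $\Sigma$ is the set of symbols in the input TBox $\T$, and $N\subseteq\Sigma$ is the set of its individual names. An element is \emph{named} if it satisfies $\Nom=\bigsqcup_{a\in N}\{a\}$. An expressive TBox is assumed to have the form $\{\top\sqsubseteq C_\T\}$. The \emph{relativization} of a concept to a concept name $U$ replaces, recursively, each $({\geq}n\,R.D)$ by $({\geq}n\,R.(U\sqcap D))$.

\section{Rewriting TBoxes, Expressive DLs}\label{exp}

We say that counting, inverse roles, or nominals \emph{can be eliminated} from $\T$ if $\T$ is equivalent to an \dl{ALCQIO}-TBox without that feature. For nominals and counting there are explicit candidates. Let $\T^\bot$ be $\T$ with all nominals replaced by $\bot$. With $N=\{a_1,\dots,a_h\}$, obtain $\T^\omega$ by replacing, from the inside out, each $({\geq}n\,R.C)$ by the disjunction of $\exists R.(\neg\Nom\sqcap C)$ and a Boolean circuit saying that at least $n$ of the concepts
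\[
\exists R.(\{a_i\}\sqcap\neg\{a_1\}\sqcap\dots\sqcap\neg\{a_{i-1}\}\sqcap C),\qquad 1\leq i\leq h,
\]
are true. Both TBoxes are computable in polynomial time.

\begin{lemma}\label{easy}
Let $\T$ be an \dl{ALCQIO}-TBox and $\cL\in\mathsf{DL}$.
\begin{enumerate}
\item Nominals can be eliminated from $\T$ iff $\T$ is unsatisfiable or $\T\equiv\T^\bot$.
\item If $\T$ is $\cL$-rewritable, then it is equivalent to an $\cL$-TBox over $\Sigma$.
\item Counting can be eliminated from $\T$ iff $\T\equiv\T^\omega$.
\item If $\cL$ is expressive, then $\T$ is $\cL$-rewritable iff each feature that $\cL$ lacks can be eliminated from $\T$.
\end{enumerate}
\end{lemma}

In view of Point~2, all concepts and interpretations in the upper bound proofs are over $\Sigma$, apart from symbols that we explicitly introduce as fresh.

It remains to deal with inverse roles. The \emph{splitting} $\Sp(\I)$ of an interpretation $\I$ has three kinds of elements:
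\begin{itemize}
\item the named elements $e$ of $\I$;
\item \emph{sources} $(i,e)$, for $i\in\mathbb N$ and unnamed $e\in\Delta^\I$;
\item \emph{arrows} $(d,r,e)$, for $(d,e)\in r^\I$ with $e$ unnamed.
\end{itemize}
In each case let $\pi$ map the element to $e$. Individual names are interpreted as in $\I$, and $x$ satisfies the same concept names as $\pi(x)$. If $\pi(x)=d$, then $x$ has one $r$-successor for each $(d,e)\in r^\I$, namely $e$ if $e$ is named and $(d,r,e)$ otherwise. We call $\T$ \emph{invariant under splitting} if $\I\models\T\Leftrightarrow\Sp(\I)\models\T$ for all $\I$.

A set $P\subseteq\Delta^\I$ is \emph{closed} if it contains all $r$-successors of its members, for all role names $r$. A closed set $P$ is \emph{extendable} if it is also a closed set in some model of $\T$ that agrees with $\I$ on $P$ regarding concept names, role names, and nominals. We call $\T$ \emph{preserved under gluing} if every interpretation whose domain is a union of at most $|N|+2$ extendable sets is a model of $\T$.

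\begin{example}
The TBox $\{\exists r^-.\top\sqcap\exists s^-.\top\sqsubseteq B\}$ from \cite{LPW} is true in every splitting, so it is not invariant under splitting. The TBox $\{\{a\}\sqcap\exists r^-.\{b\}\sqcap\exists r^-.\{c\}\sqsubseteq\bot\}$ is invariant under splitting, but not preserved under gluing. It fails in the interpretation with elements $a,b,c$ and $r$-edges $(b,a)$ and $(c,a)$, although $\{a,b\}$ and $\{a,c\}$ are extendable.
\end{example}

\begin{theorem}\label{inv}
Let $\T$ be an \dl{ALCQIO}-TBox. The following conditions are equivalent:
\begin{enumerate}
\item inverse roles can be eliminated from $\T$;
\item $\T$ is invariant under splitting and preserved under gluing.
\end{enumerate}
\end{theorem}

The idea is that each splitting makes two globally bisimilar interpretations agree on one more level of inverse roles. Invariance under one splitting implies invariance under any number of them, so only one has to be encoded. Unlike a full unravelling, a single splitting has elements that can be addressed with two variables. Together with Lemma~\ref{easy}, this gives the following.

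\begin{theorem}\label{expupper}
For expressive $\cL_1$ and $\cL_2$, $\cL_1$-to-$\cL_2$ TBox rewritability is in \textsc{coNExpTime}, and in \textsc{ExpTime} if $\cL_1\neq\dl{ALCQIO}$.
\end{theorem}

\section{Rewriting TBoxes, Lightweight DLs}\label{light}

Let $\cL_2$ be lightweight. By Lemma~\ref{easy}, an expressive TBox $\T$ is $\cL_2$-rewritable iff it is unsatisfiable, or $\T\equiv(\T^\omega)^\bot$ and the \dl{ALCI}-TBox $(\T^\omega)^\bot$ is $\cL_2$-rewritable. For expressive sources, it thus suffices to prove an \textsc{ExpTime} bound for \dl{ALCI}. For $\cL_2=\Lite$, this bound is from \cite{LPW}. (Compute the set $\Gamma$ of the exponentially many \Lite-CIs implied by $\T$, and decide $\Gamma\models\T$ by type elimination over the subconcepts of $\T$ and the basic concepts, using only types that satisfy $\Gamma$.)

For $\cL_2=\dl{EL}$, we first test \dl{ALC}-rewritability by Theorem~\ref{expupper}. So \emph{up to Theorem~\ref{elchar}, $\T$ is an \dl{ALC}-rewritable \dl{ALCI}-TBox}. As we have no small \dl{ALC}-rewriting at hand, we continue to work with $\T$ itself.

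A \emph{tree} is an interpretation whose edges form a directed rooted tree, each edge belonging to exactly one role name. Concepts and $\leq$ are evaluated at roots, and ``below'', ``above'', and ``least'' refer to $\leq$. A \emph{$\T$-tree} is a tree that is a model of $\T$. By \dl{ALC}-rewritability, subtrees of $\T$-trees and forward unravellings of models of $\T$ are $\T$-trees.

A \emph{branch} is a pair $(r,M)$ with $M$ a $\T$-tree, and $(r,M)\leq(r,M')$ if $M\leq M'$. A set $\cS$ of branches \emph{covers} the branches that are below some member of $\cS$. We write $\langle X,\cS\rangle$ for the tree whose root satisfies exactly the concept names in $X$ and has an $r$-edge to a copy of $M$ for each $(r,M)\in\cS$. Thus $\langle X,\cS\rangle\leq\langle X',\cS'\rangle$ iff $X\subseteq X'$ and $\cS'$ covers all of $\cS$. Put $\langle X,\cS\rangle+\U=\langle X,\cS\cup\U\rangle$.

Let $k$ be the role depth of $C_\T$. We replace $C_\T$ by $C_k$, where $C_0=C_\T$ and $C_{i+1}=C_0\sqcap\bigsqcap_{r}\forall r.C_i$. The TBox remains equivalent and of polynomial size. Since the root does not affect $C_0$ at depth greater than $k$, we now have:
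\begin{equation}\label{rootonly}
\langle X,\cS\rangle\text{ is a $\T$-tree iff its root satisfies }C_\T.
\end{equation}

Let $\cl$ be the set of subconcepts of $C_\T$. A \emph{type} is a set $t\subseteq\cl$ that respects $\top$, $\neg$, and $\sqcap$. Its members of the forms $A$, $\exists r.D$, and $\exists r^-.D$ make up $\at(t)$, $\fw(t)$, and $\bw(t)$, respectively. It is a \emph{root type} if $\bw(t)=\emptyset$. Put $c(t,r)=\{\exists r^-.D\in\cl\mid D\in t\}$. A \emph{run} on a tree labels each node $x$ with a type $\lambda(x)$ such that
\begin{itemize}
\item $\at(\lambda(x))$ is the set of concept names true at $x$;
\item $\bw(\lambda(y))=c(\lambda(x),r)$ for each $r$-child $y$ of $x$;
\item a concept $\exists r.D\in\cl$ is in $\lambda(x)$ iff $D\in\lambda(y)$ for some $r$-child $y$ of $x$.
\end{itemize}
By induction on concepts, a tree $M$ has exactly one run for each prescribed value $c$ of $\bw$ at the root. Call its root label $\tp_c(M)$. For $c=\emptyset$, the labels record which concepts are true, and $\tp_\emptyset(M)$ is \emph{the type of $M$}. The \emph{contribution} of a branch to a type $t$ is
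\[
\con_t(r,M)=\{\exists r.D\in\cl\mid D\in\tp_{c(t,r)}(M)\},
\]
and $\con_t(\cS)$ is the union of the contributions of the members of $\cS$. Restricting and combining runs shows that, for a root type $t$,
\begin{equation}\label{contrib}
\langle X,\cS\rangle\text{ has type }t\quad\text{iff}\quad X=\at(t)\text{ and }\con_t(\cS)=\fw(t).
\end{equation}

Let $\Mod(t)$ be the class of trees with a run whose root label is $t$ and all of whose labels contain $C_\T$. Call $t$ \emph{realizable} if it is the type of a node in a $\T$-tree. Replacing the subtree at such a node by any member of $\Mod(t)$ again gives a $\T$-tree, since the runs combine. So for realizable $t$, the class $\Mod(t)$ consists of the subtrees found at nodes of type $t$ in $\T$-trees. Write $t\to_r q$ if $\bw(q)=c(t,r)$ and $t$ contains every $\exists r.D\in\cl$ with $D\in q$. For realizable $t$ and $\exists r.D\in t$, the set of possible witnesses
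\[
W(t,\exists r.D)=\{q\text{ realizable}\mid t\to_r q,\ D\in q\}
\]
is nonempty. Let $\preceq$ be the greatest relation on realizable types such that $t\preceq t'$ implies
\begin{itemize}
\item $\at(t)\subseteq\at(t')$, and
\item for each $\exists r.D\in t$, there are $\exists r.D'\in t'$ and $q\in W(t,\exists r.D)$ with $q\preceq W(t',\exists r.D')$.
\end{itemize}
Here $q\preceq W$ means that $q\preceq q'$ for all $q'\in W$, and we read $M\leq\Mod(t)$ in the same way. Call $p$ \emph{principal} if $p\preceq p$. By the next lemma, these are exactly the realizable types for which $\Mod(p)$ has a least member.

\begin{lemma}\label{principal}
Let $t,t'$ be realizable.
\begin{enumerate}
\item If $M\in\Mod(t)$ and $M\leq\Mod(t')$, then $t\preceq t'$.
\item For each principal $p$, there is $G_p\in\Mod(p)$ such that $G_p\leq\Mod(t)$ whenever $p\preceq t$. It is the unravelling of a graph of out-degree at most $|\cl|$ that is computable in exponential time.
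\end{enumerate}
\end{lemma}

Let $K(t)$ be the set of branches $(r,G_p)$ such that $p$ is principal and $p\preceq W(t,\exists r.D)$ for some $\exists r.D\in t$. By Point~2,
\begin{equation}\label{covers}
\text{if }\langle X,\cS\rangle\in\Mod(t)\text{, then $\cS$ covers all of }K(t).
\end{equation}
Our substitute for a product is the tree
\[
P(t,t',\U)=\langle\,\at(t)\cap\at(t'),\ (K(t)\cap K(t'))\cup\U\,\rangle .
\]

\begin{theorem}\label{elchar}
An \dl{ALC}-rewritable \dl{ALCI}-TBox $\T$ is \dl{EL}-rewritable iff the following conditions hold.
\begin{description}
\item[\textup{(Red)}] If $\cS$ covers a branch $b$, then $\langle X,\cS\rangle$ is a $\T$-tree iff $\langle X,\cS\cup\{b\}\rangle$ is.
\item[\textup{(Meet)}] If $t,t'$ are types of $\T$-trees and $\U$ is a set of branches with $\con_t(\U)\subseteq t$ and $\con_{t'}(\U)\subseteq t'$, then $P(t,t',\U)$ is a $\T$-tree.
\end{description}
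\end{theorem}

\begin{example}
The TBox $\{A\sqsubseteq\forall r.B\}$ violates (Red), since an unlabelled $r$-child is covered by an $r$-child satisfying $B$. The TBox $\{A\sqsubseteq\exists r.B\sqcup\exists r.B'\}$ violates (Meet). Let $t,t'$ be the types of the two-node trees given by $A\sqcap\exists r.B$ and $A\sqcap\exists r.B'$. By (\ref{covers}), no child of the root of $P(t,t',\emptyset)$ satisfies $B$ or $B'$.
\end{example}

Each condition involves the contributions of branches to at most three types at a time. This is what keeps the algorithm single exponential.

\begin{theorem}\label{elupper}
\dl{ALCI}-to-\dl{EL} TBox rewritability is in \textsc{ExpTime}.
\end{theorem}

The remaining cases of Theorem~\ref{main} have a lightweight source. They reduce to canonical models and to entailment between propositional Horn formulas.

\begin{theorem}\label{ptime}
For lightweight $\cL_1$ and all $\cL_2\in\mathsf{DL}$, $\cL_1$-to-$\cL_2$ TBox rewritability is in \textsc{PTime}.
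\end{theorem}

\section{Discussion}

For the DLs considered here, recognizing that a TBox can be expressed in another DL costs no more than checking its consistency. In the \dl{EL} case, it is even cheaper, under standard complexity assumptions, than checking preservation under products alone.

We have not bounded the size of rewritings. Those for counting and nominals are polynomial in our representation, but Theorems~\ref{inv} and~\ref{elchar} use compactness. Optimal size bounds are a natural next question, as are rewritability over finite interpretations and Horn targets such as \dl{ELI}.

\appendix

\section{Proofs for Section~\ref{prelim}}\label{applower}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{main}]
We reduce from unsatisfiability of $\cL_1$-TBoxes $\T$ with the following property: if $\T$ is satisfiable, then it has a model with two distinct elements $x,y$ that have no incoming edges and are not denoted by any individual name. The restriction does not affect hardness. For lightweight $\cL_1$, use role-free TBoxes, which encode propositional Horn formulas. For expressive $\cL_1$, replace $\T$ by
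\[
\{U\sqsubseteq C_\T^U,\ \top\sqsubseteq\exists v.U\}\cup\{\{a\}\sqsubseteq U\mid a\in N\},
\]
where $U,v$ are fresh and $C_\T^U$ is the relativization of $C_\T$ to $U$.

Let $\T'=\T\cup\{A\sqsubseteq E\}$, where $E$ is chosen below and $A,B,B',s,b$ are fresh. If $\T$ is unsatisfiable, then $\T'\equiv\{\top\sqsubseteq\bot\}$. Otherwise take a model as above and interpret $A$ as $\{x\}$. In each case we complete it to a model of $\T'$ and apply an operation that preserves $\cL_2$-TBoxes but falsifies $A\sqsubseteq E$.
\begin{itemize}
\item Only $\cL_1$ has nominals: $E=\{b\}$. Let $b$ denote $x$, then move $b$ to $y$.
\item Only $\cL_1$ has counting: $E=\neg({\geq}2\,s.\top)$. Let $s=\{(x,y)\}$, then duplicate $y$ with all its edges.
\item Only $\cL_1$ has inverse roles: $E=\exists s^-.\top$. Let $s=\{(y,x)\}$, then delete $y$.
\item $\cL_1$ is expressive and $\cL_2$ lightweight: $E=B\sqcup B'$. Take the direct product of the completion with $B=\{x\}$, $B'=\emptyset$ and the one with $B=\emptyset$, $B'=\{x\}$.
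\item $\cL_1=\dl{EL}$ and $\cL_2=\Lite$: $E=\exists s.B$. Let $B=\{y\}$ and $s=\{(x,y),(y,x)\}$, then change $s$ to $\{(x,x),(y,y)\}$.
\end{itemize}
The cases are exhaustive, so $\T'$ is $\cL_2$-rewritable iff $\T$ is unsatisfiable.
\end{proof}

\section{Proofs for Section~\ref{exp}}

\begin{proof}[Proof of Lemma~\ref{easy}]
(1) One direction is trivial. Suppose that $\T\equiv\T'$ with $\T'$ nominal-free, and let $\J\models\T$. For any $\I$, let the disjoint union $\I\uplus\J$ interpret individual names as $\J$ does. Then
\[
\I\models\T^\bot\iff\I\uplus\J\models\T\iff\I\uplus\J\models\T'\iff\I\models\T'.
\]

(2) The truth of a rewriting does not depend on symbols outside $\Sigma$. We may therefore treat additional concept and role names as empty, replacing them and the restrictions on them by $\bot$. Additional individual names can be replaced by a member of $N$. If $N=\emptyset$, apply Point~1 to the rewriting instead.

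(3) Obtain $\I^\omega$ from $\I$ by replacing each unnamed element by infinitely many copies, with an edge between two elements iff there is one between their originals. By induction, a concept is true at a copy of $d$ iff its translation is true at $d$ in $\I$. Hence $\I^\omega\models\T$ iff $\I\models\T^\omega$. Counting-free TBoxes over $\Sigma$ do not distinguish $\I$ from $\I^\omega$. So if counting can be eliminated, then $\T\equiv\T^\omega$ by Point~2. The converse is trivial.

(4) Necessity is clear. For sufficiency, first eliminate inverse roles, then apply Point~3 to the result, and then Point~1, skipping the features that $\cL$ has. No step reintroduces a feature removed earlier.
\end{proof}

A \emph{colouring} of a pair $(\I,\J)$ is a function on the disjoint union of their domains. It is \emph{stable} if elements of the same colour satisfy the same concept names and nominals and have equally many $r$-successors of each colour, for each $r$. It is \emph{balanced} if each colour occurs equally often in $\I$ and in $\J$. Write $\I\approx\J$ if there is a stable colouring that uses the same set of colours in both. This is a form of global counting bisimilarity.

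\begin{lemma}\label{tower}
If $\T$ is invariant under splitting and $\I\approx\J$, then $\I\models\T$ iff $\J\models\T$.
\end{lemma}

\begin{proof}
A \emph{$j$-tower} for a pair of interpretations is a sequence $c_0,\dots,c_j$ of stable, balanced colourings such that, for $i<j$, the colour $c_{i+1}(x)$ determines both $c_i(x)$ and the number of $r$-predecessors of $x$ of each $c_i$-colour, for each $r$. By induction on concepts, $c_i(x)$ determines which \dl{ALCQIO}-concepts of role depth at most $i$ are true at $x$. So two interpretations with a $k$-tower agree on $\T$, where $k$ is the role depth of $\T$. It suffices to construct a $k$-tower for $(\Sp^{k+1}(\I),\Sp^{k+1}(\J))$.

If $c$ witnesses $\I\approx\J$, then $c\circ\pi$ is a $0$-tower for $(\Sp(\I),\Sp(\J))$. It is stable because $\pi$ maps the $r$-successors of $x$ bijectively onto those of $\pi(x)$. It is balanced because colours of named elements occur once on each side, and all other colours infinitely often.

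Now let $c_0,\dots,c_j$ be a tower for some pair. On the pair of splittings, put $c'_0=c_0\circ\pi$, which is stable and balanced as before. For $0\leq i\leq j$, put
\[
c'_{i+1}(e)=(\circ,c_i(e)),\qquad c'_{i+1}(n,e)=(*,c_i(e)),\qquad c'_{i+1}(d,r,e)=(c_i(d),r,c_i(e))
\]
for named elements, sources, and arrows. The colouring $c'_{i+1}$ is stable since $c'_{i+1}(x)$ determines $c_i(\pi(x))$ and $c_i$ is stable. It is balanced: this is clear for named elements and sources, and the number of arrows of colour $(\beta,r,\gamma)$ is the number of elements of colour $\beta$ times the number of $r$-successors of colour $\gamma$ that each of them has. Clearly $c'_{i+1}(x)$ determines $c'_i(x)$. It remains to count the predecessors of $x$ of each $c'_i$-colour.
\begin{itemize}
\item A source has no predecessors.
\item Let $x$ be named $a$. By stability, the $c'_i$-colour of an element determines whether it satisfies $\exists r.\{a\}$. As $c'_i$ is balanced, the counts agree on the two sides.
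\item An arrow $(d,r,e)$ has only $r$-predecessors, namely the members of $\pi^{-1}(d)$. If $d$ is named, this is just $d$. If $d$ is unnamed and $i=0$, there are infinitely many, all of colour $c_0(d)$. If $d$ is unnamed and $i>0$, there are infinitely many of colour $(*,c_{i-1}(d))$, and as many of colour $(\beta,s,c_{i-1}(d))$ as $d$ has $s$-predecessors of $c_{i-1}$-colour $\beta$. In each case, $c_i(d)$ determines the counts.
\end{itemize}
Thus $c'_0,\dots,c'_{j+1}$ is a $(j+1)$-tower, and induction finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{inv}]
$1\Rightarrow2$. The map $\pi$ is onto, and $x$ and $\pi(x)$ satisfy the same \dl{ALCQO}-concepts. This gives invariance under splitting. The \dl{ALCQO}-concepts true at a member of a closed set depend only on that set. So each member of an extendable set satisfies all CIs of an \dl{ALCQO}-rewriting, which gives preservation under gluing.

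$2\Rightarrow1$. Let $\Gamma$ be the set of \dl{ALCQO}-CIs implied by $\T$. By compactness and (F3), it suffices to show that every $\omega$-saturated model $\I$ of $\Gamma$ satisfies $\T$.

\medskip\noindent
\emph{Claim 1.} There is a finite set $\mathcal C$ of \dl{ALCQO}-concepts such that the truth of $\T$ in an interpretation depends only on which members of $\mathcal C$ have a nonempty extension.

\smallskip
Suppose that the same \dl{ALCQO}-concepts are nonempty in two interpretations. Then their $\omega$-saturated elementary extensions realize the same \dl{ALCQO}-types. Colouring by types is stable by (F3), so the interpretations agree on $\T$ by Lemma~\ref{tower}. By compactness, finitely many concepts suffice for this conclusion.

\medskip\noindent
\emph{Claim 2.} For each $d\in\Delta^\I$, the least closed set $P_d$ containing $d$ is extendable.

\smallskip
Every \dl{ALCQO}-concept $C$ true at $d$ is satisfiable in a model of $\T$, as otherwise $C\sqsubseteq\bot$ is in $\Gamma$. Hence some $\omega$-saturated model $\J$ of $\T$, disjoint from $\I$, realizes the type of $d$. Colour $(\I,\J)$ by types. By stability, every colour in $P_d$ occurs in $\J$. In particular, if $a^\I\in P_d$, then $a^\I$ and $a^\J$ have the same colour, and so the same names. Form $\J'$ from the union of $\J$ and the restriction of $\I$ to $P_d$ as follows: for each such $a$, delete $a^\J$, redirect the edges that led to it to $a^\I$, and let $a$ denote $a^\I$. The inherited colours witness $\J\approx\J'$. So $\J'\models\T$ by Lemma~\ref{tower}, and $\J'$ shows that $P_d$ is extendable.

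\medskip
For a finite nonempty set $F\subseteq\Delta^\I$ that contains all named elements, let $\I_F$ be the restriction of $\I$ to $\bigcup_{d\in F}P_d$. If $|F|\leq|N|+1$, then $\I_F\models\T$ by Claim~2 and gluing. If $\I_F\models\T$, then its domain is extendable, and gluing it to $P_d$ shows $\I_{F\cup\{d\}}\models\T$. So all $\I_F$ are models of $\T$. Choose $F$ to contain an instance of every member of $\mathcal C$ that is nonempty in $\I$. Then the same members of $\mathcal C$ are nonempty in $\I$ and $\I_F$, and Claim~1 gives $\I\models\T$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expupper}]
The tests in Points~1 and~3 of Lemma~\ref{easy} are unsatisfiability tests for Boolean $\cL_1$-TBoxes. It remains to decide the two properties in Theorem~\ref{inv} when $\cL_1$ has inverse roles.

\medskip\noindent
\emph{Gluing.} We use relativization, as is done for disjoint unions in \cite{LPW}. Let $m=|N|+2$. For $0\leq i\leq m$, take a fresh concept name $U_i$ and fresh individual names $a_i$, $a\in N$. Let $D_i$ be $C_\T$ relativized to $U_i$, with each $a$ renamed to $a_i$. Consider the conjunction of the following, for all $r\in\Sigma$ and $a\in N$:
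\begin{align*}
&U_i\sqsubseteq\forall r.U_i,\quad\{a_i\}\sqsubseteq U_i,\quad\neg(U_i\sqsubseteq\bot)&&(0\leq i\leq m),\\
&U_i\sqsubseteq D_i,\quad\{a_0\}\sqcap U_i\equiv\{a_i\}\sqcap U_0&&(1\leq i\leq m),\\
&U_0\sqsubseteq U_1\sqcup\dots\sqcup U_m,\quad\neg(U_0\sqsubseteq D_0).
\end{align*}
In a model, the restriction to $U_0$ refutes $\T$ and is the union of the extendable sets $U_0\cap U_i$. Conversely, let $\I\not\models\T$ be the union of sets $P_1,\dots,P_m$ that extend to models $\J_1,\dots,\J_m$. Make the sets $\Delta^{\J_i}\setminus P_i$ disjoint from each other and from $\Delta^\I$. The union of all these interpretations, with $U_0=\Delta^\I$, $U_i=\Delta^{\J_i}$, $a_0=a^\I$, and $a_i=a^{\J_i}$, is a model. So preservation under gluing reduces to unsatisfiability of a Boolean $\cL_1$-TBox, and (F1) applies.

\medskip\noindent
\emph{Splitting.} We describe $\Sp(\I)$ inside $\I$. For each subconcept $C$ of $C_\T$, take a fresh unary predicate $C^*$ and fresh binary predicates $C^s$, one for each role name $s$. The atom $C^*(d)$ is to say that $C$ holds in $\Sp(\I)$ at $d$, if $d$ is named, and at the sources $(i,d)$ otherwise. (These sources are interchangeable by automorphisms.) The atom $C^s(d,e)$ is to say that $(d,s,e)$ is an arrow at which $C$ holds. Put $\alpha_s(x,y)=s(x,y)\wedge\neg\Nom(y)$. The predicates are defined recursively as follows.

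Boolean connectives are treated componentwise, with binary predicates complemented within $\alpha_s$. If $C$ is $\top$, a concept name, or a nominal, then $C^*(x)\leftrightarrow C(x)$. If $C=({\geq}n\,r.D)$, then
\[
C^*(x)\leftrightarrow\exists^{\geq n}y\,\bigl(r(x,y)\wedge(D^r(x,y)\vee(\Nom(y)\wedge D^*(y)))\bigr).
\]
In these non-Boolean cases, $C^s(x,y)\leftrightarrow\alpha_s(x,y)\wedge C^*(y)$.

Finally, let $C=({\geq}n\,r^-.D)$. The number of members of $\pi^{-1}(x)$ that satisfy $D$ is
\[
w(x)=\varepsilon(x)+\sum_s\#\{y\mid D^s(y,x)\},
\]
where $\varepsilon(x)$ is $0$ if $\neg D^*(x)$, is $1$ if $D^*(x)\wedge\Nom(x)$, and is $\infty$ otherwise. Then $C^s$ is empty for $s\neq r$, and
\[
C^r(x,y)\leftrightarrow\alpha_r(x,y)\wedge w(x)\geq n,\qquad
C^*(y)\leftrightarrow\Nom(y)\wedge\sum_{x:\,r(x,y)}w(x)\geq n .
\]
For $n=1$, the two inequalities can be expressed by guarded formulas without counting.

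For general $n$, choose $\ell$ minimal such that $2^\ell$ exceeds all numbers in $\T$. Given a binary predicate $Q$, we can store $\min(\#\{y\mid Q(x,y)\},2^\ell-1)$ in fresh unary predicates $B_0,\dots,B_{\ell-1}$. To do so, take fresh pairwise disjoint $Q_0,\dots,Q_{\ell-1}\subseteq Q$. Require that $x$ have exactly $2^i$ $Q_i$-successors if $B_i(x)$ and none otherwise, and that the $Q_i$ contain all $Q$-edges leaving $x$ unless all $B_i(x)$ hold. These requirements are guarded. Sums of stored numbers, truncated at $2^\ell-1$, and comparisons with $n$ are computed by polynomial-size circuits whose gates are further unary predicates. This stores the truncation of $w(x)$. For the last sum, store for each $i<\ell$ the number of $r$-predecessors of $y$ at which bit $i$ of this value is set, and add these numbers with weights $2^i$.

Each definition of a binary predicate amounts to two guarded implications. So we obtain a guarded two-variable sentence $\delta$ of polynomial size. Every $\I$ expands to a model of $\delta$, and in every such expansion $C^*$ and $C^s$ have their intended meaning. Then $\Sp(\I)\models\T$ is expressed by
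\[
\psi=\forall x\,C_\T^*(x)\wedge\bigwedge_s\forall x\forall y\,(\alpha_s(x,y)\to C_\T^s(x,y)),
\]
and $\T$ is invariant under splitting iff $\delta\wedge\neg(\T\leftrightarrow\psi)$ is unsatisfiable. Here $\T$ is translated as usual, with fresh predicates for its subconcepts defined in $\delta$. The sentence has constants only if $\T$ has nominals, and counting only if $\T$ does. Now apply (F2).
\end{proof}

\section{Proofs for Section~\ref{light}}

\subsection{Least models of types}

Call a type $t$ \emph{live} if $\Mod(t)\neq\emptyset$. The live types form the greatest set of types containing $C_\T$ in which each member $t$ has, for each $\exists r.D\in t$, a member $q$ with $t\to_r q$ and $D\in q$. The realizable types are those reachable from a live root type along relations $\to_r$ between live types. So both sets, and hence $W$ and $\preceq$, are computable in exponential time.

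Let $t$ be realizable. Every member of $\Mod(t)$ has, for each $\exists r.D\in t$, a branch $(r,M')$ with $M'\in\Mod(q)$ for some $q\in W(t,\exists r.D)$. Conversely, choosing one such branch for each member of $\fw(t)$, under a root labelled $\at(t)$, gives a member of $\Mod(t)$. This has the following consequence.

\begin{lemma}\label{choice}
If every member of $\Mod(t)$ has a branch above $(r,M)$, then there is $\exists r.D\in t$ such that $M\leq\Mod(q)$ for all $q\in W(t,\exists r.D)$.
\end{lemma}

\begin{proof}
Otherwise we can make all the choices so that no branch is above $(r,M)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{principal}]
(1) We show that the pairs $(t,t')$ for which such an $M$ exists satisfy the defining conditions of $\preceq$. Clearly $\at(t)\subseteq\at(t')$. Given $\exists r.D\in t$, take a branch $(r,M')$ of $M$ with $M'\in\Mod(q)$ and $q\in W(t,\exists r.D)$. Every member of $\Mod(t')$ has a branch above it. By Lemma~\ref{choice}, there is $\exists r.D'\in t'$ with $M'\leq\Mod(q')$ for all $q'\in W(t',\exists r.D')$. So all these $(q,q')$ are again such pairs.

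(2) First, $\preceq$ is transitive. Let $t\preceq t'\preceq t''$ and $E\in\fw(t)$. There are $E'$ and $q\in W(t,E)$ with $q\preceq W(t',E')$, and then $E''$ and $q'\in W(t',E')$ with $q'\preceq W(t'',E'')$, all for the same role. As $q\preceq q'$, the composition of $\preceq$ with itself satisfies the defining conditions.

The nodes of our graph are the pairs $(q,p)$ with $q\preceq p\preceq p$, and $(q,p)$ is labelled $\at(q)$. Fix a node and $\exists r.D\in q$. There are $q'\in W(q,\exists r.D)$ and $E_1\in\fw(p)$ with $q'\preceq W(p,E_1)$. Applying $p\preceq p$ repeatedly, we get $E_2,E_3,\ldots\in\fw(p)$ and $p_i\in W(p,E_i)$ with $p_i\preceq W(p,E_{i+1})$. All $E_i$ have role $r$, and $q'\preceq p_1\preceq p_2\preceq\cdots$. Choose $i<j$ with $E_i=E_j$, and put $p'=p_i$. By transitivity,
\[
q'\preceq p'\preceq W(p,E_i),
\]
and in particular $p'\preceq p'$. Add an $r$-edge from $(q,p)$ to $(q',p')$.

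Let $G_p$ be the unravelling at $(p,p)$. The first components form a run, so $G_p\in\Mod(p)$. Now relate each node $(q,p)$ to all $M\in\Mod(t)$ with $p\preceq t$. We check that this is a simulation. We have $\at(q)\subseteq\at(t)$. For the edge just constructed, $p\preceq t$ gives $\exists r.D'\in t$ and $u\in W(p,E_i)$ with $u\preceq W(t,\exists r.D')$. Since $p'\preceq u$, also $p'\preceq W(t,\exists r.D')$. Hence the $r$-child of $M$ that witnesses $\exists r.D'$ is related to $(q',p')$.
\end{proof}

\subsection{Proof of Theorem~\ref{elchar}}

We first note that (Red) extends to sets of branches:
\begin{equation}\label{redset}
\text{if $\cS$ covers all of $\cS'$, then $\langle X,\cS\rangle$ is a $\T$-tree iff $\langle X,\cS\cup\cS'\rangle$ is.}
\end{equation}
Indeed, some finite subset of $\cS'$ makes the same contribution as $\cS'$ to every type. Add its members one at a time, and use (\ref{rootonly}) and (\ref{contrib}). Applying (\ref{redset}) twice shows that if $\langle X,\cS\rangle$ and $\langle X,\cS'\rangle$ are equisimilar, then one is a $\T$-tree iff the other is.

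\medskip\noindent
\textbf{Necessity.} Let $\T$ be equivalent to an \dl{EL}-TBox $\T'$. Adding a covered branch does not change the \dl{EL}-type of the root, so (Red) holds.

For (Meet), write $P(t,t',\U)=\langle X,\V\rangle$. If $M\in\Mod(t)\cup\Mod(t')$, then $M+\U$ has the same type as $M$ by (\ref{contrib}). So it is a $\T$-tree, and by (\ref{covers}) it is above $\langle X,\V\rangle$.

There is a least $\T$-tree $L$ above $\langle X,\V\rangle$, obtained by the usual chase. In each of $\omega$ rounds, for each $C\sqsubseteq D\in\T'$ and each node satisfying $C$, attach the tree of $D$ by identifying its root with that node. A root-preserving homomorphism into a $\T$-tree extends along every round. Since there is such a homomorphism to start with, no $D$ containing $\bot$ is ever required.

By (\ref{redset}), we may add $\V$ to the branches of $L$. By (\ref{contrib}), we may then drop all but finitely many of the other branches without changing the type. So we can take $L=\langle Y,\V\cup\mathcal B\rangle$, with $\mathcal B$ finite and of minimal size. As $L\leq M+\U$ for all $M$ above, $Y=X$. It remains to show that $\mathcal B=\emptyset$.

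Suppose that $b=(r,H)\in\mathcal B$. By minimality and (Red), $\V\cup(\mathcal B\setminus\{b\})$ does not cover $b$. Let $p$ be the type that the root of $H$ has in $L$, so that $H\in\Mod(p)$. Replacing $H$ by any $H'\in\Mod(p)$ yields a $\T$-tree above $\langle X,\V\rangle$, and hence above $L$. Its only branch that can be above $b$ is $(r,H')$. Thus $H\leq\Mod(p)$. By Lemma~\ref{principal}, $p$ is principal and $H\leq G_p$.

For each $M\in\Mod(t)$, we have $L\leq M+\U$, and $\U$ does not cover $b$. So $M$ has a branch above $b$. Lemmas~\ref{choice} and~\ref{principal}(1) give $p\preceq W(t,\exists r.D)$ for some $\exists r.D\in t$, that is, $(r,G_p)\in K(t)$. The same holds for $t'$. Hence $b\leq(r,G_p)\in\V$, a contradiction.

\medskip\noindent
\textbf{Sufficiency.} Assume (Red) and (Meet).

\medskip\noindent
\emph{Claim.} If some $\T$-tree satisfies an \dl{EL}-concept $C$, then there is a least such $\T$-tree.

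\smallskip
Let $C=\bigsqcap X\sqcap\bigsqcap_i\exists r_i.D_i$, with $X$ a set of concept names. By induction, each $D_i$ has a least $\T$-tree $H_i$. Let $\U$ consist of the branches $(r_i,H_i)$. Call a $\T$-tree $\langle Y,\cS\rangle$ \emph{normal} if $X\subseteq Y$ and $\U\subseteq\cS$, and let $\Theta$ be the set of types of normal trees. Normal trees satisfy $C$. Conversely, if a $\T$-tree $M$ satisfies $C$, then its branches cover $\U$, so $M+\U$ is normal and equisimilar to $M$.

By (\ref{contrib}) and (Meet), $P(t,t',\U)$ is normal for all $t,t'\in\Theta$. By (\ref{covers}), $L_t=P(t,t,\U)$ is below every normal tree of type $t$. If $t''$ is the type of $P(t,t',\U)$, it follows that $L_{t''}\leq P(t,t',\U)$, which in turn is below both $L_t$ and $L_{t'}$. As $\Theta$ is finite and nonempty, some $L_t$ is below all the others. This tree proves the claim.

\medskip
Let $\Gamma$ be the set of \dl{EL}-CIs implied by $\T$, and let $\I$ be an $\omega$-saturated model of $\Gamma$. By compactness, it suffices to show $\I\models\T$. Let $d\in\Delta^\I$ satisfy the \dl{EL}-concept $C$ and none of the \dl{EL}-concepts $E_1,\dots,E_n$. Then $\T$ implies neither $C\sqsubseteq\bot$ nor any $C\sqsubseteq E_i$. So the least $\T$-tree for $C$ exists and satisfies no $E_i$. By compactness, some $\omega$-saturated model of $\T$ has an element with the \dl{EL}-type of $d$. By (F3), unravelling gives a $\T$-tree $M_0(d)$ that is equisimilar to $d$.

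With $X_d$ the set of concept names true at $d$, put
\[
M_{j+1}(d)=\langle X_d,\{(r,M_j(e))\mid(d,e)\in r^\I\}\rangle .
\]
Inductively, this tree is equisimilar to $d$ and thus to $M_0(d)$, so it is a $\T$-tree by the remark after (\ref{redset}). Also by induction, $M_j(d)$ and $d$ satisfy the same \dl{ALC}-concepts of role depth at most $j$. Taking $j$ to be the role depth of an \dl{ALC}-rewriting of $\T$ yields $\I\models\T$.\qed

\subsection{Proof of Theorem~\ref{elupper}}

\begin{lemma}\label{pairs}
Given \dl{ALCI}-concepts $C$ and $C'$, it is decidable in exponential time whether there are $\T$-trees $M\leq M'$ that satisfy $C$ and $C'$, respectively.
\end{lemma}

\begin{proof}
For this proof, add the subconcepts of $C$ and $C'$ to $\cl$. Compute the greatest relation $Z$ on live types such that $(t,t')\in Z$ implies $\at(t)\subseteq\at(t')$ and, for each $\exists r.D\in t$, there is $(q,q')\in Z$ with $D\in q$, $t\to_r q$, and $t'\to_r q'$.

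Then $(t,t')\in Z$ iff some member of $\Mod(t)$ is below some member of $\Mod(t')$. Pairs with the latter property clearly satisfy the defining condition. Conversely, unravel the witnesses for $(t,t')\in Z$ into a tree of pairs. The first components give a member of $\Mod(t)$. The second components give a tree above it. As they are live, we can attach further subtrees that witness their existential restrictions, and obtain a member of $\Mod(t')$. It now suffices to look for a pair of root types $(t,t')\in Z$ with $C\in t$ and $C'\in t'$.
\end{proof}

The condition $D\in\tp_c(M)$ can be expressed at the root of $M$ by a concept of polynomial size. To obtain it, recursively replace in $D$ each subconcept that belongs to $c$ by its disjunction with $\bigsqcap_s\neg\exists s^-.\top$, a concept that is true only at the root. So for each set $F\subseteq\cl$, the condition $\con_t(r,M)=F$ is expressible too. By Lemma~\ref{pairs}, we can therefore compute in exponential time which tuples of contributions to at most three given types are attained by a branch, or by a pair of branches $b\leq b'$. We can also compute $\con_t(r,G_p)$, by unravelling the graph of Lemma~\ref{principal} to the role depth of $C_\T$.

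By (\ref{rootonly}) and (\ref{contrib}), (Red) fails iff there are root types $t,t'$ with $\at(t)=\at(t')$, exactly one of which contains $C_\T$, branches $b\leq b'$, and a set $\cS\ni b'$ such that
\[
\con_t(\cS)=\fw(t),\qquad\con_{t'}(\cS\cup\{b\})=\fw(t').
\]
Likewise, (Meet) fails iff there are live root types $t,t'$, a root type $t''$ with $C_\T\notin t''$ and $\at(t'')=\at(t)\cap\at(t')$, and a set $\U$ such that
\[
\con_t(\U)\subseteq t,\qquad\con_{t'}(\U)\subseteq t',\qquad\con_{t''}((K(t)\cap K(t'))\cup\U)=\fw(t'').
\]
Enumerate the types and, for (Red), the attained contributions of $b\leq b'$. There are exponentially many choices. Each member of $\cS$ or $\U$ must contribute to each of the chosen types a subset of that type, and adding further such branches to a solution gives a solution. It is thus enough to test the set that contains one branch for every attained tuple of this kind (and $b'$, in the first case). This takes exponential time. Theorem~\ref{elupper} now follows from Theorems~\ref{expupper} and~\ref{elchar}.\qed

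\subsection{Proof of Theorem~\ref{ptime}}

\textbf{Source \dl{EL}.} The only nontrivial target is \Lite. Let $\Gamma$ be the set of \Lite-CIs implied by $\T$. We decide $\Gamma\models\T$ without listing $\Gamma$. For a set $\beta$ of basic concepts, let $\beta^+$ be the set of basic concepts $B$ with $\T\models\bigsqcap\beta\sqsubseteq B$. Describe $\beta$ by an ABox with one fresh neighbour for each $\exists R.\top\in\beta$. The chase adds no edges into ABox individuals. So unless $\bot\in\beta^+$, the sets $\beta$ and $\beta^+$ contain the same concepts $\exists r^-.\top$. By (F1), $\beta^+$ is therefore computable in polynomial time.

Given $C\sqsubseteq D\in\T$, view $C$ as a tree and label each node with $\beta^+$, where $\beta$ is the set of basic concepts true at it. If $\bot$ occurs in $C$ or in a label, then $\Gamma\models C\sqsubseteq D$. Otherwise, exhaustively give each element whose label contains $\exists r.\top$ an $r$-edge to an element $v_r$ labelled $\{\exists r^-.\top\}^+$, creating $v_r$ when it is first needed. Interpret concept names according to the labels. Each element then satisfies exactly the basic concepts in its label, so we have a model of $\Gamma$ of polynomial size. Its root satisfies $C$ and is simulated by every instance of $C$ in a model of $\Gamma$; for this, relate $v_r$ to all elements that have an $r$-predecessor. Hence $\Gamma\models C\sqsubseteq D$ iff the root satisfies $D$.

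\medskip\noindent
\textbf{Source \Lite.} By Lemma~\ref{easy}(4), only the targets \dl{ALC} and \dl{EL} need to be considered. The \emph{profile} of an element is the pair $(x,y)$, where $x$ is the set of concept names and concepts $\exists r.\top$ true at it, and $y$ is the set of role names on its incoming edges. Let $\varphi(x,y)$ be the propositional Horn formula that consists of $\T$ and of $\neg\exists R.\top$ for each role $R$ that is empty in all models of $\T$. It is computable in polynomial time by (F1). An interpretation is a model of $\T$ iff all its profiles satisfy $\varphi$. Moreover, every solution of $\varphi$ is a profile in some model: for each required role $R$, connect a new element to the endpoint of an $R$-edge in a model of $\T$.

We claim that $\T$ is \dl{ALC}-rewritable iff, for all $x$ and $y$,
\begin{equation}\label{h1}
\varphi(x,y)\iff\varphi(x,\emptyset)\wedge\bigwedge_{r\in y}\varphi(x,\{r\}).
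\end{equation}
If (\ref{h1}) holds, then $\top\sqsubseteq\varphi(\cdot,\emptyset)\sqcap\bigsqcap_r\forall r.\varphi(\cdot,\{r\})$ is a rewriting. Conversely, let $\T$ be \dl{ALC}-rewritable. Splitting a model gives the implication from left to right. For the other implication, take disjoint models containing elements with the profiles on the right, and give each of these elements the successors of all of them. No profile changes. The chosen elements are now bisimilar, and identifying them gives a model of $\T$ with the profile $(x,y)$.

Next, $\T$ is \dl{EL}-rewritable iff (\ref{h1}) holds and, for all $r$, $x$, and $x'$,
\begin{equation}\label{h2}
\varphi(x,\emptyset)\wedge x\subseteq x'\wedge\varphi(x',\{r\})\implies\varphi(x,\{r\}).
\end{equation}
If both hold, a rewriting consists of the Horn clauses of $\varphi(\cdot,\emptyset)$ and the CIs $\exists r.\bigsqcap x\sqsubseteq\bot$ for which no $x'\supseteq x$ satisfies $\varphi(x',\{r\})$. Conversely, let $\T$ be \dl{EL}-rewritable. Take $d$ and $d'$ in disjoint models, with profiles $(x,\emptyset)$ and $(x',\{r\})$, where $x\subseteq x'$. Give $d'$ the successors of $d$ as well. No profile changes, and now $d\leq d'$. Adding an $r$-edge from an $r$-predecessor of $d'$ to $d$ therefore changes no \dl{EL}-type. The result is a model of $\T$ in which $d$ has the profile $(x,\{r\})$.

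Conditions (\ref{h1}) and (\ref{h2}) amount to entailments between Horn formulas of polynomial size, so they are decidable in polynomial time.\qed

\end{document}
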